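\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,times}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\n}{\mathbf n}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title{A short proof of the extension theorem\\
for the mean curvature flow of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Wang that a closed embedded
mean curvature flow in $\RR^3$ cannot become singular while its mean curvature
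stays bounded. It rests on a transport identity for the Gauss curvature and a
maximum principle with an explicit barrier.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a smooth family of embeddings $\x(\cdot,t):\Si\to\RR^3$ of a closed
surface, and let $\n$, $A$ and $H$ be the unit normal, the second fundamental
form and the mean curvature of $\Si_t=\x(\Si,t)$. The family moves by mean
curvature if
\begin{equation}\label{eq:MCF}
\frac{\partial\x}{\partial t}=-H\n .
\end{equation}
By a theorem of Huisken \cite{Hui84}, such a flow continues as long as $|A|$ is
bounded. The extension problem asks whether a bound on $H$ is already enough;
see \cite{Man}, and \cite{Coo,LS} for early results. For surfaces it was
solved by H.~Li and B.~Wang \cite{LW19}. Our purpose is to give a short proof
of their theorem.

\begin{theo}[Li--Wang]\label{theo:main}
Let $\x:\Si^2\times[0,T)\to\RR^3$ be a smooth mean curvature flow of closed
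embedded surfaces whose first singular time $T$ is finite. Then
$$\sup_{\Si\times[0,T)}|H|=+\infty .$$
\end{theo}

The dimension matters here. Stolarski \cite{Sto} showed that complete
hypersurfaces of dimension at least seven can become singular with bounded
mean curvature. In dimensions three to six, Han \cite{Han} obtained the
extension theorem under an additional bound on the Morse index.

For surfaces, the difficulty is to exclude a blow-up limit which is a plane of
multiplicity at least two. Li and Wang do this by means of a two-sided
pseudolocality theorem, a weak compactness theory for flows, a thick--thin
decomposition of space and the parabolic Harnack inequality. They later
allowed a type-I bound on $H$ \cite{LW22}. Theorem \ref{theo:main} also follows
from Ilmanen's multiplicity one conjecture \cite{Ilm}, which was proved by
Bamler and Kleiner \cite{BK}. At the first singular time, Sun, Wang and Xue
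\cite{SWX} have recently found a shorter proof of that conjecture. It combines
a new monotone extension energy and an analysis of the heat flow of functions
of the normal with Ilmanen's regularity theorem for tangent flows and the
compactness of self-shrinkers. These later works prove more than Theorem
\ref{theo:main}. The argument below is specific to bounded mean curvature, and
it needs none of the tools just listed. From the theory of the flow it uses
only Huisken's evolution equations, extension criterion and monotonicity
formula, the interior derivative estimates, and White's local regularity
theorem.

\medskip

Here is an outline. Suppose that $H$ is bounded and that a singularity forms at
the origin at time $T$. We study the rescaled surfaces
$M_s=e^{s/2}\Si_{T-e^{-s}}$ in two steps.

\medskip
\emph{Step 1. The curvature of $M_s$ tends to zero away from the origin.}

The Gauss curvature measure $K\,d\mu_t$ obeys a conservation law whose flux is
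controlled by $H$ (Lemma \ref{lem:transport}). As a result, the energy
$\int|A|^2$ in an annulus of size $r$ hardly changes between the times $T-r^2$
and $T$. At time $T$ the energy is a finite measure, so small annuli carry very
little of it. Thus any necks of $M_s$ stay near the origin or far from it, and
this holds at \emph{all} large times.

\medskip
\emph{Step 2. Distinct sheets of $M_s$ stay apart.}

The function
$$f(x)=10+\log|x|+|x|-|x|^2$$
is positive only on an annulus, and on every plane through the origin it is a
strict subsolution of the linearized rescaled flow. By the maximum principle,
the distance between two sheets of $M_s$ never falls below a fixed multiple of
$f$ (Proposition \ref{prop:chord}). A limit of $M_s$ is therefore at most one
plane, counted once, and White's theorem shows that the origin was a regular
point.

\medskip

Several of the ideas come from earlier work. The Gauss--Bonnet bound for the
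energy, and the final appeal to White's theorem, are as in \cite{LW19}. Passing
to a limit of energy measures is the method of Choi and Schoen \cite{CS}, and
Lemma \ref{lem:transport} is a localized form of a classical variational
formula (cf.\ Reilly \cite{Rei}). The barrier $f$ expresses pointwise the fact
that a plane remains unstable as a self-shrinker after a point is removed.
This instability is also what rules out multiplicity in Colding--Minicozzi
\cite{CM} and in \cite{LW19}. The two-point maximum principle follows Huisken
\cite{Hui98} and Andrews \cite{And}. Its weighted form is close to Ilmanen's
localized avoidance principle (see \cite{CCMS}) and to the inequality for the
separation function in \cite{BK}, which is also used by Han and Z.~Wang
\cite{HW}. What we add is the observation that the conservation law keeps the
necks out of a fixed annulus for all large times. One explicit barrier on that
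annulus then suffices, and the necks themselves never have to be analyzed.

\medskip

Section 2 collects the standard results that we use. Steps 1 and 2 are carried
out in Sections 3 and 4, and Section 5 puts them together.

\section{Preliminaries}

Throughout, $\{\Si_t,\ 0\le t<T\}$ is a smooth closed embedded solution of
\eqref{eq:MCF} with $T<\infty$, and $\mu_t$ is its area measure. We write $D$
for the derivative of $\RR^3$ and $\nabla$ for that of the surface. Our
conventions are $A(X,Y)=\la D_X\n,Y\ra$ and $H=\tr A$, so that the vector-valued
second fundamental form and its trace are $\II=-A\,\n$ and $\HH=-H\n$. The Gauss
curvature $K=\det(A^i_j)$ satisfies
\begin{equation}\label{eq:gauss}
|A|^2=H^2-2K .
\end{equation}
By \cite{Hui84},
\begin{equation}\label{eq:evol}
\partial_t\,d\mu_t=-H^2d\mu_t,\qquad
\partial_tA^i_j=\nabla^i\nabla_jH+HA^i_kA^k_j ,
\end{equation}
and $|A|$ is unbounded on $\Si\times[0,T)$ if $T$ is a singular time.

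Huisken's monotonicity formula \cite{Hui90} says that the integral over $\Si_t$
of $\frac1{4\pi(t_0-t)}e^{-|x-z|^2/4(t_0-t)}$ is nonincreasing for $t<t_0$. On
$\Si_0$ these integrals are bounded independently of $z$ and $t_0$. Taking
$t_0=t+r^2$ gives a constant $N$ such that
\begin{equation}\label{eq:area}
\mu_t(B_r(z))\le Nr^2\qquad\text{for all } z\in\RR^3,\ r>0,\ t\in[0,T).
\end{equation}

The rescaled flow about $(0,T)$ is
$$\y(p,s)=e^{s/2}\x(p,T-e^{-s}),\qquad M_s=\y(\Si,s),\qquad s\ge-\log T .$$
On $M_s$, the symbols $A$, $H$, $\n$ and $\mu$ refer to the geometry of $M_s$.
The bound \eqref{eq:area} and the integral $\int|A|^2d\mu$ are invariant under
scaling, and
\begin{equation}\label{eq:RMCF}
\partial_s\y=\HH+\tfrac12\y .
\end{equation}
For $F(s)=\frac1{4\pi}\int_{M_s}e^{-|x|^2/4}d\mu$, the monotonicity formula reads
\begin{equation}\label{eq:mono}
F'(s)=-\frac1{4\pi}\int_{M_s}\Big(H-\tfrac12\la x,\n\ra\Big)^2e^{-|x|^2/4}\,d\mu .
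\end{equation}
The limit $\Theta=\lim_{s\to\infty}F(s)$ is the Gaussian density at $(0,T)$.

\begin{theo}[White \cite{Whi}; see also {\cite[Chapter 5]{Eck}}]\label{theo:white}
If $\Theta\le1$, then there is $r>0$ such that $|A|$ is bounded on
$\Si_t\cap B_r(0)$, uniformly for $t\in[T-r^2,T)$.
\end{theo}

We also use the interior estimate of Ecker and Huisken \cite{EH} (see also
\cite[Chapter 3]{Eck}): if a flow satisfies $|A|\le2$ in
$B_\rho(0)\times[-\rho^2,0]$, then $|\nabla A|\le C(\rho)$ in $B_{\rho/2}(0)$ at
time $0$. It has the following well-known consequence (cf.\ \cite{Eck95,Ilm}).

\begin{lem}[\textbf{Small energy}]\label{lem:eps}
For each $\eta\in(0,1)$ there is $\epsilon>0$ with the following property. If
$[t_0-r^2,t_0]\subset[0,T)$, $z\in\Si_{t_0}$ and
$$\int_{\Si_t\cap B_r(z)}|A|^2\,d\mu_t\le\epsilon
\qquad\text{for all }t\in[t_0-r^2,t_0],$$
then $|A|(z,t_0)\le\eta/r$.
\end{lem}

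\begin{proof}
Normalize so that $z=0$, $t_0=0$ and $r=1$, and suppose that $|A|(0,0)>\eta$.
Put $\delta(x,t)=1-|x|-\sqrt{-t}$. Let $(x_1,t_1)$ maximize $\delta|A|$ on the
flow for $t\in[-1,0]$, and let $\delta_1$ and $Q$ be the values of $\delta$ and
$|A|$ there. Then $\delta_1Q>\eta$. On
$B_{\delta_1/4}(x_1)\times[t_1-\delta_1^2/16,t_1]$ we have
$\delta\ge\delta_1/2$. Hence this cylinder lies in $B_1(0)\times[-1,0]$, and
$|A|\le2Q$ on it.

Dilating by $Q$ about $(x_1,t_1)$ gives a flow with $|A|\le2$ in
$B_{\eta/4}(0)\times[-\eta^2/16,0]$ and $|A|(0,0)=1$. By the interior estimate,
$\frac12\le|A|\le2$ at time $0$ on a geodesic disc in $B_{\eta/8}(0)$ whose
radius depends only on $\eta$. The energy of this disc is at least some
$c(\eta)>0$, which is impossible if $\epsilon<c(\eta)$.
\end{proof}

\section{Curvature decay away from the singular point}

This section contains the only use of the bound on $H$. For $R\ge1$, let
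$\Ann(R)=\{x\in\RR^3: R^{-1}\le|x|\le R\}$.

\begin{theo}\label{theo:decay}
If $|H|\le\La$ on $\Si\times[0,T)$, then
\begin{equation}\label{eq:decay}
\lim_{s\to\infty}\ \sup_{M_s\cap\Ann(R)}|A|=0\qquad\text{for every }R\ge1 .
\end{equation}
\end{theo}

\subsection{Transport of the Gauss curvature}

\begin{lem}[\textbf{Transport identity}]\label{lem:transport}
Let $S_{ij}=Hg_{ij}-A_{ij}$. For every $\varphi\in C^\infty(\RR^3)$,
\begin{equation}\label{eq:transport}
\frac d{dt}\int_{\Si_t}\varphi K\,d\mu_t
=\int_{\Si_t}H\Big(S^{ij}D_iD_j\varphi-3K\la D\varphi,\n\ra\Big)\,d\mu_t ,
\end{equation}
where the indices run over tangent directions.
\end{lem}

\begin{proof}
As an endomorphism, $S$ is the adjugate of $A$, so $SA=K\,\mathrm{Id}$. By
\eqref{eq:evol},
$$\partial_tK=\tr(S\,\partial_tA)=S^{ij}\nabla_i\nabla_jH+H^2K,
\qquad\text{hence}\qquad
\partial_t(K\,d\mu_t)=S^{ij}\nabla_i\nabla_jH\,d\mu_t .$$
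The Codazzi equation gives $\nabla_iS^{ij}=0$. Two integrations by parts yield
$$\frac d{dt}\int_{\Si_t}\varphi K\,d\mu_t
=\int_{\Si_t}H\Big(S^{ij}\nabla_i\nabla_j\varphi-K\la D\varphi,\n\ra\Big)\,d\mu_t .$$
Now substitute $\nabla_i\nabla_j\varphi=D_iD_j\varphi-A_{ij}\la D\varphi,\n\ra$
and $S^{ij}A_{ij}=2K$.
\end{proof}

\subsection{Proof of the curvature decay}

\begin{proof}[Proof of Theorem \ref{theo:decay}]
\emph{Step 1. The energy at time $T$.} The area of $\Si_t$ is nonincreasing, so
\eqref{eq:gauss} and the Gauss--Bonnet theorem give
\begin{equation}\label{eq:energy}
\int_{\Si_t}|A|^2\,d\mu_t\le\La^2\Area(\Si_0)-4\pi\chi(\Si)=:E .
\end{equation}
We may therefore fix times $t_j\to T$ such that the measures
$|A|^2d\mu_{t_j}$ converge weakly to a finite measure $\omega$ on $\RR^3$.

\medskip
\emph{Step 2. For every $R\ge1$,}
\begin{equation}\label{eq:L2}
\lim_{s\to\infty}\int_{M_s\cap\Ann(R)}|A|^2\,d\mu=0 .
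\end{equation}
Fix a smooth function $\zeta:\RR^3\to[0,1]$ which equals $1$ on $\Ann(R)$ and has
compact support in $B_{2R}(0)\setminus\{0\}$. Given $s\ge0$ with $e^{-s}\le T$,
put $r=e^{-s/2}$, $t=T-r^2$ and $\varphi(x)=\zeta(x/r)$. Below, $C$ denotes
constants independent of $s$ and $j$.

At every time $\tau$, the support of $\varphi$ has $\mu_\tau$-measure at most
$Cr^2$, by \eqref{eq:area}. By \eqref{eq:energy} and the Cauchy--Schwarz
inequality, the integral of $|A|$ over this support is at most $Cr$. Since
$|S|=|A|$ and $|K|\le|A|^2$, Lemma \ref{lem:transport} gives
$$\Big|\frac d{d\tau}\int_{\Si_\tau}\varphi K\,d\mu_\tau\Big|
\le C\La\Big(\frac1{r^2}\cdot r+\frac1r\cdot E\Big)\le\frac Cr .$$
So $\int\varphi K$ changes by at most $Cr$ on the interval $[t,T)$, which has
length $r^2$. Moreover $0\le\int\varphi H^2\le Cr^2$ at every time. By
\eqref{eq:gauss}, for all $t_j>t$,
$$\int_{\Si_t}\varphi|A|^2\,d\mu_t\le\int_{\Si_{t_j}}\varphi|A|^2\,d\mu_{t_j}+Cr .$$
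Letting $j\to\infty$ and rescaling, we obtain
$$\int_{M_s\cap\Ann(R)}|A|^2\,d\mu\le\omega\big(B_{2Rr}(0)\setminus\{0\}\big)+Cr .$$
As $r\to0$, the punctured balls decrease to the empty set. Since $\omega$ is
finite, \eqref{eq:L2} follows.

\medskip
\emph{Step 3. The pointwise bound.} Fix $R\ge1$ and $\eta\in(0,1)$, and put
$\sigma=1/(2R)$. Let $z\in M_s\cap\Ann(R)$, with $r$ and $t$ as above. For
$\tau\in[t-\sigma^2r^2,t]$ we have $r\le\sqrt{T-\tau}\le2r$, and so
$$(T-\tau)^{-1/2}B_{\sigma r}(rz)\subset\Ann(4R).$$
By \eqref{eq:L2}, once $s$ is large (independently of $z$), Lemma \ref{lem:eps}
applies at $(rz,t)$ with radius $\sigma r$. After rescaling it gives
$|A|\le2R\eta$ at the point $z$ of $M_s$. As $\eta$ is arbitrary, this proves
\eqref{eq:decay}.
\end{proof}

\section{Multiplicity one for the rescaled flow}

We now use embeddedness. The bound on $H$ plays no further role.

\begin{theo}\label{theo:one}
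If the rescaled flow $M_s$ satisfies \eqref{eq:decay}, then $\Theta\le1$.
\end{theo}

We first write down the barrier. We then use it to bound from below the chords
joining points that are far apart on the surface. This bound leaves room for
only one sheet in the limit.

\subsection{Construction of the barrier}

For $x\ne0$ and $\rho=|x|$, let
$$f(x)=10+\log\rho+\rho-\rho^2 .$$
The maximum of $f$ is $10$, and it is attained on the unit sphere. Since
$f\to-\infty$ as $\rho\to0$ and as $\rho\to\infty$, the set $\{f\ge0\}$ is a
compact subset of $\RR^3\setminus\{0\}$. In particular $f_+=\max\{f,0\}$ extends
continuously to $\RR^3$, with $f_+(0)=0$.

\begin{lem}\label{lem:barrier}
For every $x\neq0$ and every two-dimensional subspace $P\subset\RR^3$,
\begin{equation}\label{eq:barrier}
\tr_PD^2f-\tfrac12\la x,Df\ra+\tfrac12f\ge1 .
\end{equation}
\end{lem}

\begin{proof}
The Hessian $D^2f$ has the simple eigenvalue $f''=-\rho^{-2}-2$ and the larger,
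double eigenvalue $f'/\rho=\rho^{-2}+\rho^{-1}-2$. Hence
$\tr_PD^2f\ge f''+f'/\rho=\rho^{-1}-4$. Also $f-\la x,Df\ra=9+\log\rho+\rho^2$.
The left side of \eqref{eq:barrier} is therefore at least
$\frac12+\rho^{-1}+\frac12\log\rho$, and $\rho^{-1}+\log\rho\ge1$.
\end{proof}

\subsection{A chord-arc estimate}

Let $d_s(p,q)\in[0,\infty]$ be the intrinsic distance between $\y(p,s)$ and
$\y(q,s)$ in $M_s$. It is continuous in $(p,q,s)$. Fix $\ell\in(0,\frac12)$ and
$R\ge1$ such that the closed $\ell$-neighborhood of $\{f\ge0\}$ lies in
$\Ann(R)$.

\begin{prop}[\textbf{Separation of sheets}]\label{prop:chord}
Suppose that $|A|\le1$ on $M_s\cap\Ann(R)$ for all $s\ge s_0$. Then there is
$c>0$ such that
\begin{equation}\label{eq:chord}
|\y(p,s)-\y(q,s)|>c\,f_+(\y(p,s))
\qquad\text{whenever } s\ge s_0\text{ and } d_s(p,q)\ge\ell .
\end{equation}
\end{prop}

\begin{proof}
Define
$$Z(p,q,s)=|\y(p,s)-\y(q,s)|-c\,f_+(\y(p,s)),\qquad
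\mathcal D=\{(p,q,s):s\ge s_0,\ d_s(p,q)\ge\ell\}.$$
Since $M_{s_0}$ is compact and embedded, we can choose $c>0$ so small that
\begin{equation}\label{eq:c}
Z>0\ \text{ on }\mathcal D\cap\{s=s_0\},\qquad 10c<\frac\ell2,\qquad
c\,|Df|^2<1\ \text{ on }\{f\ge0\}.
\end{equation}
Suppose that \eqref{eq:chord} fails. As $\mathcal D$ is closed and $\Si$ is
compact, there is a point $(p,q,s_1)\in\mathcal D$ with $Z\le0$ and with
$s_1>s_0$ least possible. Write $y_p=\y(p,s_1)$ and $y_q=\y(q,s_1)$. By
embeddedness $y_p\ne y_q$, so
\begin{equation}\label{eq:short}
0<|y_p-y_q|\le c\,f(y_p)<\frac\ell2 .
\end{equation}
In particular $f(y_p)>0$, the function $Z$ is smooth near $(p,q,s_1)$, and
$B_\ell(y_p)\subset\Ann(R)$. Thus $|A|\le1$ on $M_{s_1}\cap B_\ell(y_p)$.

\medskip
\emph{Step 1. The point $(p,q,s_1)$ is interior to $\mathcal D$.} If
$d_{s_1}(p,q)=\ell$, then a shortest geodesic from $y_p$ to $y_q$ is a space
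curve of length $\ell$ and curvature at most $1$. Hence
$|y_p-y_q|\ge\ell-\ell^2/2>\ell/2$, contrary to \eqref{eq:short}. So
$d_{s_1}(p,q)>\ell$, and a whole neighborhood of $(p,q,s_1)$ lies in
$\mathcal D$. In this neighborhood $Z>0$ for $s<s_1$. It follows that
$Z(p,q,s_1)=0$, that $(p,q)$ is a local minimum of $Z(\cdot,\cdot,s_1)$, and that
$\partial_sZ(p,q,s_1)\le0$.

\medskip
\emph{Step 2. The spatial derivatives.} Let $w=(y_p-y_q)/|y_p-y_q|$, and let
$T_p$ and $T_q$ be the tangent planes at $y_p$ and $y_q$. From now on $f$ and its
derivatives are evaluated at $y_p$. The first derivatives of $Z$ in $q$ and $p$
vanish, which means that
$$T_q=w^\perp\qquad\text{and}\qquad w-c\,Df\perp T_p .$$
Choose an orthonormal basis $X_1,X_2$ of $T_p$ with $X_1\perp w$, and put
$a=\la X_2,w\ra$. Then $|a|\le c|Df|$. Let $Y_i=X_i-\la X_i,w\ra w\in T_q$. We
have $Y_1=X_1$ and $Y_2=\sqrt{1-a^2}\,e$, where $X_1,e$ is an orthonormal basis
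of $T_q$. Consequently
$$\sum_{i=1}^2\II_q(Y_i,Y_i)=\HH_q-a^2\,\II_q(e,e).$$
Move $y_p$ and $y_q$ simultaneously along geodesics of $M_{s_1}$ with initial
velocities $X_i$ and $Y_i$. Because $X_i-Y_i$ is parallel to $w$, the second
derivative of the length of the chord is
$\la w,\II_p(X_i,X_i)-\II_q(Y_i,Y_i)\ra$. The second derivative of $f$ is
$D^2f(X_i,X_i)+\la Df,\II_p(X_i,X_i)\ra$. Summing over $i$ at the local minimum,
we get
\begin{equation}\label{eq:space}
0\le\la w,\HH_p-\HH_q\ra+a^2\la w,\II_q(e,e)\ra
-c\,\tr_{T_p}D^2f-c\,\la Df,\HH_p\ra .
\end{equation}

\medskip
\emph{Step 3. The time derivative.} By \eqref{eq:RMCF} and $|y_p-y_q|=cf$,
\begin{equation}\label{eq:time}
0\ge\partial_sZ=\la w,\HH_p-\HH_q\ra+\frac c2f
-c\,\la Df,\HH_p\ra-\frac c2\la y_p,Df\ra .
\end{equation}
Subtract \eqref{eq:space} from \eqref{eq:time}, and use $|\II_q(e,e)|\le1$,
Lemma \ref{lem:barrier} and \eqref{eq:c}:
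$$0\ge c\Big(\tr_{T_p}D^2f-\tfrac12\la y_p,Df\ra+\tfrac12f\Big)-a^2
\ge c-c^2|Df|^2>0 .$$
This contradiction establishes \eqref{eq:chord}.
\end{proof}

\subsection{Proof of multiplicity one}

\begin{proof}[Proof of Theorem \ref{theo:one}]
Since $F\ge0$, formula \eqref{eq:mono} provides times $s_i\to\infty$ with
\begin{equation}\label{eq:defect}
\int_{M_{s_i}}\Big(H-\tfrac12\la x,\n\ra\Big)^2e^{-|x|^2/4}\,d\mu\to0 .
\end{equation}
Let $z\ne0$. By \eqref{eq:decay}, for large $i$ each component of
$M_{s_i}\cap B_{|z|/2}(z)$ that meets $B_{|z|/4}(z)$ is a graph over a domain in
a plane, and its $C^2$ norm tends to zero as $i\to\infty$. Each such sheet has
area at least a fixed multiple of $|z|^2$, so \eqref{eq:area} bounds the number
of sheets. After passing to a diagonal subsequence, the sheets converge to flat
discs, locally in $\RR^3\setminus\{0\}$. These discs continue, with their
multiplicities, across overlapping balls, and a plane with a point removed is
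connected. Hence the limit in $\RR^3\setminus\{0\}$ is a locally finite family
of planes, which we list with multiplicity.

By \eqref{eq:defect}, $\la x,\n\ra=0$ on each of these planes, so each passes
through the origin. They all meet the unit sphere, so they form a finite list
$P_1,\dots,P_m$ with $m\ge0$. By \eqref{eq:area}, the contributions to $F(s_i)$
from a small ball about the origin and from the complement of a large ball are
uniformly small. A plane through the origin contributes $1$, and therefore
$$\Theta=\lim_{i\to\infty}F(s_i)=m .$$

Suppose that $m\ge2$. Whether or not they coincide, $P_1$ and $P_2$ contain a
common unit vector $z$. Thus there are points $\y(p_i,s_i)$ and $\y(q_i,s_i)$
which converge to $z$ and lie in different components of
$M_{s_i}\cap B_{1/2}(z)$. A path in $M_{s_i}$ joining them must leave this ball,
so $d_{s_i}(p_i,q_i)\ge\frac12>\ell$ for large $i$. Proposition \ref{prop:chord}
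applies by \eqref{eq:decay}, and gives
$$0=\lim_{i\to\infty}|\y(p_i,s_i)-\y(q_i,s_i)|\ge c\,f(z)=10c>0 .$$
This is absurd, so $\Theta=m\le1$.
\end{proof}

\section{Proof of the extension theorem}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Assume that $|H|\le\La$ on $\Si\times[0,T)$. Since $T$ is a singular time, there
are points $(p_k,t_k)$ with $t_k\to T$ and $|A|(p_k,t_k)\to\infty$. The flow has
bounded speed, so it stays in a bounded set. After passing to a subsequence and
translating, we may assume that $\x(p_k,t_k)\to0$.

By Theorem \ref{theo:decay}, the rescaled flow about $(0,T)$ satisfies
\eqref{eq:decay}. By Theorem \ref{theo:one}, its density is $\Theta\le1$. Theorem
\ref{theo:white} then bounds $|A|$ near the origin up to time $T$, which
contradicts the choice of $(p_k,t_k)$.
\end{proof}

\end{document}
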